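# Induced paths and subdivisions in graphs of bounded mim-width: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaffke, Kwon and Telle proved that Longest Induced Path, Induced Disjoint Paths and $H$-Induced Topological Minor can be solved in time $n^{O(w)}$, given a branch decomposition of mim-width $w$. We give a short, self-contained proof of all three statements. It uses one algorithm, whose only step is to form unions of partial solutions and keep the best one for each pattern in a list. Correctness follows from a single exchange lemma.

## 1. Introduction

Graphs are finite and simple. The input graph is $G=(V,E)$, with $n=|V|\ge 2$. A *branch decomposition* of $G$ is a subcubic tree whose leaves are the vertices of $G$. Each edge of the tree splits $V$ into two sets $A$ and $V\setminus A$, and so defines the bipartite graph of all edges of $G$ between these sets. The *mim-width* of the decomposition is the largest size of an induced matching in any of these bipartite graphs [9]. We denote it by $w$, taking $w=1$ if it is $0$.

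**Theorem 1** (Jaffke, Kwon and Telle [8]). *Given $G$ and a branch decomposition of mim-width $w$, each of the following can be done in time $n^{O(w)}$.*

- **(a)** *Find a longest induced path in $G$.*
- **(b)** *Given pairs $(x_1,y_1),\dots,(x_k,y_k)$, with $k$ part of the input, decide whether there are induced $x_i$–$y_i$ paths, $i=1,\dots,k$, that are pairwise disjoint and have no edges between them.*
- **(c)** *For a fixed graph $H$, decide whether some induced subgraph of $G$ is isomorphic to a subdivision of $H$.*

### Previous proofs

The proof of (a) in [8] uses a table indexed by the crossing edges of a solution, a minimal vertex cover of the rest of the cut, a pairing of path ends, and two counters. Combining two tables takes a five-step compatibility check with several special cases, and its correctness proof must construct compatible vertex covers. Part (b) uses a second table with labels. Part (c) is reduced to (b) by branching and preprocessing.

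Bergougnoux and Kanté [3] gave a cleaner treatment of (a), within a framework for connectivity and acyclicity constraints. They combine the $d$-neighbour equivalence classes of [5], on both sides of each cut, with the linear-algebraic rank-based approach of [4].

This framework was extended by Bergougnoux, Dreier and Jaffke [2] and by Gonzalez and Mann [7]. These results cover many problems that we do not treat. However, the exponents in [2, 7] grow with the formula length or the number of colours. The direct encoding of (b), with one vertex set per path, therefore gives (b) only for fixed $k$.

### What is new

Our main contribution is a short proof of all of Theorem 1 that uses no external result. It needs no vertex covers, neighbourhood equivalence classes, linear algebra, or compatibility rules between table indices. It goes through a statement that contains all three parts.

A *subdivision* of a graph $H$ is obtained by replacing each edge with a path that has the same ends and new inner vertices, possibly none. The vertices of $H$ keep their identity. *Suppressing* an inner vertex means deleting it and joining its two neighbours. The result is again a subdivision of $H$.

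A *pattern* is a graph $H$ with $V(H)\subseteq V$. Its edges need not be edges of $G$. A set $S\subseteq V$ *realizes* $H$ if $G[S]$ is a subdivision of $H$ (not merely isomorphic to one). Let $q(H)$ be the sum of the degrees of those vertices of $H$ that have degree at least $3$.

**Theorem 2.** *Given $G$ with integer vertex weights, a branch decomposition of mim-width $w$, and a pattern $H$, one can find a maximum-weight set realizing $H$, or determine that there is none, in time $n^{O(w+q(H))}$.*

The constant in the exponent is absolute, and adding or comparing weights counts as one step.

**Proof of Theorem 1 from Theorem 2.** Give every vertex weight $1$.

(a) Try the $\binom n2$ patterns consisting of two vertices and an edge. They have $q=0$. Return the largest set found, or a single vertex if $G$ has no edges.

(b) If two of the pairs share a vertex, answer no. Otherwise use the pattern whose vertices are the terminals and whose edges are the pairs $x_iy_i$ with $x_i\neq y_i$. It has $q=0$ for every $k$.

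(c) Try the at most $n^{|V(H)|}$ injective placements of $V(H)$ in $V$. Since $q(H)\le 2|E(H)|$, the total time is $n^{O(w+|V(H)|+|E(H)|)}$. ∎

Deciding whether a pattern can be realized is known as the *anchored* induced topological minor problem. Golovach, Paulusma and van Leeuwen [6] solved it on AT-free graphs and used it as in (c). Section 3 shows that our algorithm also solves it for arbitrary patterns in time $2^{O(w^2)}n^{O(w)}$, a bound that appears to be new.

### The idea, and credit

The part of a solution outside a set $A$ of the decomposition has a subset $Y$ of at most $3w$ vertices with the following property. If a vertex of $A$ has at most two neighbours in $Y$, then it has no other neighbour in that part. The inner vertices of a subdivision have degree two, so they can be checked against $Y$ alone. The subproblem inside $A$ is then again to realize a pattern, and any solution of this subproblem can replace any other.

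Several ingredients are known. The existence of $Y$ is the argument by which Belmonte and Vatshelle [1] bound the number of $d$-neighbourhoods, here with $d=3$. We include its proof. Guessing a representative of the outside part of a solution comes from [5]. Merging and pruning families of partial solutions is standard [3, 4], and our patterns play the role of the pairings in [8]. The simplification comes from using $Y$ as an actual set of solution vertices, to which the paths inside $A$ attach. One small set then controls both inducedness and connectivity.

## 2. Proof of Theorem 2

Write $q=q(H)$, and call a set that realizes $H$ a *solution*.

Root the decomposition by subdividing an edge, and suppress all other nodes of degree two. Identify each node with the set $A\subseteq V$ of leaves below it. There are $2n-1$ nodes, the root is $V$, and each non-leaf node is the disjoint union of its two children. We can compute $w$ in time $n^{O(w)}$ by searching exhaustively for induced matchings of increasing size.

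### The algorithm

Let $A$ be a node and let $Z=V(H)\cap A$. A *test* for $A$ is a pattern $J$ with vertex set $Z\cup Y$, for some $Y\subseteq V\setminus A$, such that

$$|Y|\le 3w \qquad\text{and}\qquad |E(J)\,\triangle\, E(H[Z])|\le 9w+2q .$$

A set $X\subseteq A$ *passes* $J$ if $X\cup Y$ realizes $J$. In particular, $H$ is a test for the root, and the sets that pass it are exactly the solutions.

> **Algorithm.** Process the nodes from the leaves to the root. The *candidates* at a leaf $A$ are $\emptyset$ and $A$. The candidates at any other node are all unions $X_1\cup X_2$ of a set kept at its first child and a set kept at its second child. For each test for the node, *keep* one heaviest candidate that passes it, if there is one.
>
> Output the set kept at the root for the test $H$. If there is none, report that there is no solution.

Each node has at most $N=(n+1)^{3w}\,n^{2(9w+2q)}$ tests, which can be listed directly from the definition. So each node keeps at most $N$ sets and has at most $N^2$ candidates.

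Whether a set realizes $J$ can be decided in polynomial time. Check that it contains $V(J)$, and suppress its other vertices one at a time, rejecting if one of them does not have exactly two neighbours or if these neighbours are adjacent. Then compare the result with $J$. The total time is therefore $N^3n^{O(1)}=n^{O(w+q)}$.

### Correctness

The following lemma is the only place where the correctness proof uses mim-width.

**Lemma 3** (cf. [1]). *For every node $A$ and every $U\subseteq V\setminus A$, there is $Y\subseteq U$ with $|Y|\le 3w$ such that*

$$\text{every vertex of $A$ with at most two neighbours in $Y$ has no neighbour in $U\setminus Y$.} \tag{$*$}$$

**Proof.** Let $Y_1$ be an inclusion-minimal subset of $U$ with $N(Y_1)\cap A=N(U)\cap A$. By minimality, each $y\in Y_1$ has a neighbour $a_y\in A$ that is adjacent to no other vertex of $Y_1$. The edges $ya_y$ form an induced matching in the bipartite graph between $A$ and $V\setminus A$. Hence $|Y_1|\le w$.

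In the same way choose $Y_2$ for $U\setminus Y_1$, and then $Y_3$ for $U\setminus(Y_1\cup Y_2)$. Put $Y=Y_1\cup Y_2\cup Y_3$. A vertex of $A$ with a neighbour in $U\setminus Y$ has a neighbour in each of the three disjoint sets $Y_i$. ∎

**Lemma 4** (exchange). *Let $S$ be a solution and $A$ a node. There is a test $J$ for $A$ such that $S\cap A$ passes $J$, and $X\cup(S\setminus A)$ is a solution for every $X\subseteq A$ that passes $J$.*

**Proof.** Put $Z=V(H)\cap A$, $X_0=S\cap A$ and $U=S\setminus A$. Take $Y\subseteq U$ from Lemma 3. Let $R$ be the graph on $Z\cup U$ whose edges are the edges of $G[Z\cup U]$ with an end in $U\setminus Y$.

Suppose that $Z\subseteq X\subseteq A$ and that every vertex of $X\setminus Z$ has at most two neighbours in $Y$. By $(*)$ there is no edge between $X\setminus Z$ and $U\setminus Y$, so

$$G[X\cup U]=G[X\cup Y]\cup R. \tag{1}$$

Note that $R$ does not depend on $X$ and contains no vertex of $X\setminus Z$.

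*Step 1: the pattern $J$.* The vertices of $X_0\setminus Z$ are inner vertices of the subdivision $G[S]$ of $H$. Suppressing them gives a subdivision $H'$ of $H$ with vertex set $Z\cup U$.

These vertices have degree two in $G[S]$, so (1) holds for $X_0$. The suppressions therefore take place inside $G[X_0\cup Y]$ and leave $R$ untouched. They turn $G[X_0\cup Y]$ into a graph $J$ on $Z\cup Y$. Thus $X_0\cup Y$ realizes $J$, and

$$H'=J\cup R,\qquad J=H'[Z\cup Y].$$

*Step 2: the exchange.* Suppose that $X\subseteq A$ and $X\cup Y$ realizes $J$. Then $Z\subseteq X$, and the vertices of $X\setminus Z$ have degree two in $G[X\cup Y]$. So (1) holds for $X$, and it shows that $G[X\cup U]$ is obtained from $J\cup R=H'$ by subdividing edges of $J$. Hence $G[X\cup U]$ is a subdivision of $H$.

*Step 3: $J$ is a test.* An edge of $J$ that is not in $H[Z]$ has an end in $Y$, since subdividing $H$ creates no new edge between vertices of $H$. In $H'$, as in $H$, the degrees larger than two sum to $q$. So there are at most $2|Y|+q$ such edges.

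An edge of $H[Z]$ that is not in $J$ corresponds to a path of $G[S]$ with both ends in $A$ and an inner vertex in $U$. At most $q$ of these paths have an end of degree at least three. On each of the others, all vertices have degree at most two in $G[S]$, so by $(*)$ the first vertex outside $A$ lies in $Y$. The paths have disjoint interiors, so there are at most $|Y|+q$ such edges.

Altogether $|E(J)\triangle E(H[Z])|\le 3|Y|+2q\le 9w+2q$. ∎

Any set that the algorithm outputs is a solution. It remains to show that it outputs an optimal solution whenever a solution exists. We prove the following by induction from the leaves.

> For every node $A$ and every optimal solution $S$, there is an optimal solution $S'$ with $S'\setminus A=S\setminus A$ such that $S'\cap A$ is kept at $A$.

First we arrange that $S\cap A$ is a candidate at $A$, changing $S$ only inside $A$ and preserving optimality. At a leaf this already holds. Otherwise, apply the induction hypothesis to the first child, and then to the second child and the resulting solution. The children are disjoint, so the second change does not undo the first.

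Now let $J$ be the test that Lemma 4 gives for this $S$. The candidate $S\cap A$ passes $J$, so the algorithm keeps a set $X$ that passes $J$ and is at least as heavy. By Lemma 4, $S'=X\cup(S\setminus A)$ is a solution. It is at least as heavy as $S$, hence optimal. This completes the induction.

At the root, the first part of this argument shows that some optimal solution is a candidate. So the set kept for the test $H$ is an optimal solution. This proves Theorem 2, and with it Theorem 1. ∎

## 3. Arbitrary patterns

This section is not needed for Theorem 1. Changing only the list of tests removes the dependence on $q(H)$.

**Theorem 5.** *The problem in Theorem 2 can be solved in time $2^{O(w^2)}n^{O(w)}$ for arbitrary patterns $H$ given as part of the input.*

**Proof.** Now call a pattern $J$ on $Z\cup Y$, with $Y\subseteq V\setminus A$, a test for $A$ if $|Y|\le 3w$ and there is $C\subseteq Z$ with $|C|\le 4w$ such that

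$$N_J(z)=N_H(z)\cap(Z\cup Y)\qquad\text{for all } z\in Z\setminus C .$$

Such a test is determined by $Y$, $C$ and the graph $J[Y\cup C]$, which has at most $7w$ vertices. So the tests can be listed in time $2^{O(w^2)}n^{O(w)}$, which gives the running time. The pattern $H$ is still a test for the root. Only Step 3 of Lemma 4 has to be redone, and we keep its notation.

Let $I=U\setminus V(H)$, and let $D$ be the set of vertices of $S\cap A$ with a neighbour in $I$. By the first paragraph of the proof of Lemma 3, some set of at most $w$ vertices of $I$ has the same neighbourhood in $A$ as $I$. These vertices have degree two in $G[S]$, so $|D|\le 2w$.

Each vertex of $D\setminus Z$ is an inner vertex of exactly one path of the subdivision $G[S]$. Let $C$ consist of $D\cap Z$ and those ends of these paths that lie in $Z$. Then $|C|\le 2|D|\le 4w$.

Let $z\in Z\setminus C$. No path of the subdivision starting at $z$ has an inner vertex in $U$. Otherwise the predecessor of the first such vertex would lie in $D$, which would put $z$ in $C$. Hence all paths at $z$ become single edges in $H'$, and $N_{H'}(z)=N_H(z)$. Since $J=H'[Z\cup Y]$, the pattern $J$ is a test. ∎
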